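\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\rd{\mathbb{R}^d}
\def\cI{\mathcal{I}}
\def\cE{\mathcal{E}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\epsilon}
\def\out{\mathrm{out}}
\def\inn{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Feynman-Trotter formula beyond self-adjointness]{On the pointwise convergence of the Feynman-Trotter formula beyond self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integral kernels of the Feynman-Trotter approximations for real potentials of arbitrary polynomial growth, including potentials for which the Hamiltonian is not essentially self-adjoint and Trotter's theorem does not apply. In every dimension, and without analyticity, we prove that the kernels converge locally uniformly with all their derivatives under a one-sided bound on $x\cdot\nabla V$. For repulsive potentials of superquadratic growth the convergence holds at all positive times, and the limit is a contraction semigroup which is not unitary. We then settle the convergence problem for polynomials of degree at least three on the line: the kernels converge pointwise if and only if the Hamiltonian is \emph{not} essentially self-adjoint. In that case the path integral selects purely outgoing boundary conditions at infinity. In the other case, which includes the quartic oscillator, the sequence of kernels is unbounded at a generic point, at every positive time.
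\end{abstract}
\maketitle

\section{Introduction and main results}

Feynman's formulation of quantum mechanics \cite{feynman} starts from a complex number, the amplitude for going from $y$ to $x$ in time $t$, and defines it as a limit of finite-dimensional integrals. Neither an operator domain nor a boundary condition enters this definition. It can therefore be written down even when the Schr\"odinger equation alone does not determine the evolution. This happens for the cubic and the inverted quartic potential, the usual models for the decay of a metastable state. The purpose of this paper is to show that the limit exists at every point in such cases, and to find out which evolution it describes.

\subsection{The sequential approach and unbounded potentials}
Let $H_0=-\Delta/2$, let $V$ be a smooth real function on $\rd$, and let $H=H_0+V$ with domain $C_c^\infty(\rd)$. Following Nelson \cite{nelson}, consider for $t>0$ the unitary operators
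\[
E_n(t)=\big(e^{-i\tau H_0}e^{-i\tau V}\big)^n,\qquad \tau=t/n .
\]
The distribution kernel of $E_n(t)$ is Feynman's time-sliced amplitude
\begin{equation}\label{kernel}
e_{n,t}(x,y)=(2\pi i\tau)^{-nd/2}\int e^{iS(\gamma)-i\tau\sum_{k=0}^{n-1}V(\gamma_k)}\,d\gamma_1\cdots d\gamma_{n-1},
\end{equation}
where $\gamma_0=y$, $\gamma_n=x$ and $S(\gamma)=\sum_{k=1}^n(\gamma_k-\gamma_{k-1})^2/(2\tau)$. Negative times are obtained by complex conjugation.

If $H$ is essentially self-adjoint, Trotter's theorem gives $E_n(t)\to e^{-it\overline H}$ strongly. Pointwise convergence of $e_{n,t}$ is a much finer property. Fujiwara \cite{fujiwara} proved convergence of kernels for a related scheme, for short times and smooth potentials with bounded derivatives of order $\ge2$. For the Trotter scheme, Nicola and Trapasso \cite{NT} obtained locally uniform convergence at all non-exceptional times, for a quadratic Hamiltonian perturbed by a bounded potential in the Sj\"ostrand class. Exceptional times are studied in \cite{FNT}. Rates for a modified scheme are given in \cite{trapasso}, where the boundedness of the perturbation is singled out as a restriction to be removed. For imaginary time we refer to \cite{IT}. All the real-time results on convergence of time-sliced kernels that we know of assume at most quadratic growth.

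Two new difficulties appear beyond quadratic growth. For confining potentials, time slicing can still converge in $L^2$ (see e.g.\ \cite{ichinose}), but Yajima \cite{yajima} showed that in one dimension the fundamental solution is nowhere $C^1$. For potentials such as $x^3$ or $-|x|^4$, a classical particle reaches infinity in finite time, $H$ has infinitely many self-adjoint extensions, and Trotter's theorem does not even provide a weak limit.

The closest earlier results on the second situation use other definitions of the path integral. Nelson \cite{nelson} continued the Wiener integral analytically in the mass. He obtained a limit for almost every real mass, and found that it need not be unitary for strongly attractive singularities. Doss \cite{doss} treated certain analytic potentials by a complex dilation of Brownian paths. Albeverio and Mazzucchi \cite{AM} constructed infinite-dimensional oscillatory integrals for quartic potentials, which give matrix elements between analytic vectors, and Mazzucchi \cite{mazzucchi} described the resulting dynamics for the inverted quartic oscillator. Here we take the limit of the amplitudes \eqref{kernel} themselves, with real mass and real endpoints.

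\subsection{Main results}
We consider two classes of potentials.

\medskip\noindent
\textbf{(V)} \emph{$V\in C^\infty(\rd)$ is real, the weight $w(x)=\la x\ra^2+|x\cdot\nabla V(x)|$ has at most polynomial growth, and for some $\omega\ge0$}
\begin{equation}\label{virial}
\limsup_{|x|\to\infty}\frac{x\cdot\nabla V(x)}{|x|^2}\le\omega^2 .
\end{equation}
\emph{Moreover, $|\nabla V|=o(w)$ at infinity and $|\partial^\alpha V|\le C_\alpha w$ for $|\alpha|\ge2$.}

\medskip\noindent
\textbf{(P)} \emph{$V$ is a real polynomial of degree $m\ge3$, and its leading homogeneous part satisfies $e\cdot\nabla V_m(x)>0$ for some unit vector $e$ and all $x\neq0$. In this case we set $\omega=0$.}

\medskip
Condition \eqref{virial} restricts only the attractive part of the force. Class (P) contains every polynomial of odd degree $\geq 3$ on the line. We put $T=\pi/\omega$, with $T=\infty$ if $\omega=0$.

\begin{theorem}\label{thm main}
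Assume that $V$ satisfies {\rm (V)} or {\rm (P)}.
\begin{enumerate}
\item Let $I\subset(0,T)$ be compact. The kernels $e_{n,t}$, $t\in I$, are smooth functions for large $n$. They converge in $C^\infty(\R^{2d})$ to a function $u_t$, uniformly with respect to $t\in I$.
\item $u_t$ is the kernel of a contraction $U(t)$ on $L^2(\rd)$, and $E_n(t)\to U(t)$ weakly. We have $U(t+s)=U(t)U(s)$ if $t+s<T$, and
\begin{equation}\label{generator}
U(t)f=f-i\int_0^tU(s)Hf\,ds,\qquad f\in C_c^\infty(\rd).
\end{equation}
If $T=\infty$, then $U(t)=e^{-it\widehat H}$ is a strongly continuous semigroup and $H\subset\widehat H\subset H^*$.
\end{enumerate}
\end{theorem}

When $H$ is essentially self-adjoint, $U(t)=e^{-it\overline H}$ by Trotter's theorem. The value of $T$ is optimal, since for $V=\omega^2|x|^2/2$ the kernel at time $\pi/\omega$ is a multiple of $\delta(x+y)$.

\begin{corollary}\label{cor}
The conclusions of Theorem \ref{thm main} hold:
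\begin{enumerate}
\item for all $t>0$, if $V$ is a polynomial with negative definite leading part;
\item for $0<t<\pi/\omega$, if $V$ is a polynomial with $\nabla^2V\le\omega^2$, hence for all $t>0$ if $V$ is a concave polynomial;
\item for $0<t<\pi/\omega$, if the derivatives of $V$ of order $\ge2$ are bounded and $\nabla^2V\le\omega^2$ outside a compact set, hence for all $t>0$ if $\nabla^2V\to0$ at infinity.
\end{enumerate}
\end{corollary}

Every $E_n(t)$ is unitary, but probability can be lost in the limit.

\begin{theorem}\label{thm loss}
Let $V$ satisfy {\rm (V)}, and assume that for some $m>2$ and $c,C>0$
\[
x\cdot\nabla V\le C-c|x|^m,\qquad |(x\cdot\nabla)^2V|\le Cw .
\]
Then $\inf_{\|f\|=1}\|U(t)f\|=0$ for every $t>0$. In particular, $E_n(t)$ does not converge strongly, and $U(t)$ is not generated by any self-adjoint extension of $H$.
\end{theorem}

This applies to all polynomials of degree $>2$ with negative definite leading part. On the line we obtain a complete answer. Recall that, for a real polynomial $V$ of degree $\ge3$, the operator $H$ is essentially self-adjoint if and only if $V$ is bounded below. Otherwise, let $H_\out$ be the restriction of $H^*$ to the functions with no incoming wave at the ends of $\R$ where $V\to-\infty$; see Section \ref{sec ode}.

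\begin{theorem}\label{thm line}
Let $V$ be a real polynomial of degree $\ge3$ on $\R$, and let $t>0$.
\begin{enumerate}
\item If $H$ is not essentially self-adjoint, then $e_{n,t}$ converges in $C^\infty(\R^2)$ to the kernel of $e^{-itH_\out}$. This operator is a contraction and not an isometry.
\item If $H$ is essentially self-adjoint, then the $e_{n,t}$ are continuous functions and $\sup_n|e_{n,t}(x,y)|=\infty$ on a dense $G_\delta$ subset of $\R^2$. The kernel of $e^{-it\overline H}$ is not an integrable function on any non-empty open set.
\end{enumerate}
\end{theorem}

Thus, for anharmonic oscillators on the line, the amplitudes converge pointwise exactly when the operators fail to converge strongly. The outgoing condition is the one that defines resonances (cf.\ \cite{CGM} for odd oscillators). Here it is not imposed; it comes out of \eqref{kernel}.

Let us describe the proof of Theorem \ref{thm main}. We rotate the fluctuation $\beta$ around the straight path by a small angle $\theta$. Taking absolute values in the rotated integral would cost a factor $\theta^{-d/2}$ at each of the $n$ steps. We treat it instead as a product of operators on $L^2$, and lose only a fixed power of $\theta$. The rotation also confines the paths to $|\beta|\lesssim\theta^{-1/2}$, where the imaginary displacement $\theta\beta$ is small. An almost analytic extension of $V$ then produces errors that are arbitrarily high powers of $\theta$, and these absorb the loss.

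Contour deformations in path integrals are an old idea; see \cite{doss,AM,FT}. We also use almost analytic extensions \cite{MS}, Davies' exponential weights \cite{davies} and a discrete form of the lens transform. The proof of Theorem \ref{thm loss} adapts Mourre's differential inequality \cite{mourre}.

Our potentials are smooth, so the low regularity results of \cite{NT} are not contained in ours. We do not obtain a rate of convergence, and we leave open the classification of polynomials for $d\ge2$.

Sections 2 and 3 contain preliminaries and the estimates uniform in $n$. Theorem \ref{thm main} and Corollary \ref{cor} are proved in Section 4, Theorem \ref{thm loss} in Section 5, and Theorem \ref{thm line} in Section 6.

\section{Preliminary results}

\subsection{Notation}
We write $\la x\ra=(1+|x|^2)^{1/2}$, and $x^2=x\cdot x$ also for complex vectors. The norm of $L^2$ is $\|\cdot\|$, and the inner product is linear in the first entry. Throughout, $\tau=t/n$, $s_k=k\tau$ and $F=e^{-i\tau H_0}e^{-i\tau V}$. For $0<\theta\le1/2$ and $0\le s\le t$ we set
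\[
\lambda=1+i\theta,\qquad \sigma(s)=\min(s,t-s),\qquad \rho(s)=1+\sqrt{\sigma(s)/\theta}.
\]

\subsection{Regularized kernels}\label{sec reg}
For $0<\eps\le1$ let $V^\eps=V-i\eps x^2$, and define $F_\eps$ as $F$ with $V^\eps$ in place of $V$. Let $G$ be a bounded continuous function and $0<j<n$. The kernel of $F_\eps^{n-j}GF_\eps^j$ is the absolutely convergent integral \eqref{kernel}, with $V^\eps$ in place of $V$ and an extra factor $G(\gamma_j)$. Since $F_\eps\to F$ strongly as $\eps\to0$, it converges in the sense of distributions to the kernel of $F^{n-j}GF^j$. For $G=1$ the limit is $e_{n,t}$.

For a function $\Phi$ of $\beta=(\beta_1,\dots,\beta_{n-1})\in\R^{(n-1)d}$ and $0\le\theta\le1/2$ put
\[
\cI_\theta[\Phi]=\lambda^{(n-1)d}(2\pi i\tau)^{-nd/2}\int e^{i\lambda^2S(\beta)}\Phi(\beta)\,d\beta,\qquad \beta_0=\beta_n=0 .
\]
Let $\ell(s)=y+s(x-y)/t$. The substitution $\gamma_k=\ell(s_k)+\beta_k$ shows that the kernel of $F_\eps^{n-j}GF_\eps^j$ equals
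\begin{equation}\label{pinned}
e^{i\frac{|x-y|^2}{2t}-i\tau V^\eps(y)}\;\cI_0\Big[G(\ell(s_j)+\beta_j)\prod_{k=1}^{n-1}e^{-i\tau V^\eps(\ell(s_k)+\beta_k)}\Big].
\end{equation}

\subsection{Almost analytic extensions}
The $\theta$-derivative of $\lambda^{(n-1)d}e^{i\lambda^2S}$ is $i/\lambda$ times the divergence of $\beta\,\lambda^{(n-1)d}e^{i\lambda^2S}$. Hence, when the integrands decay rapidly,
\begin{equation}\label{homotopy}
\frac{d}{d\theta}\,\cI_\theta[\Phi_\theta]=\cI_\theta[D\Phi_\theta],\qquad D=\partial_\theta-\frac i\lambda\,\beta\cdot\nabla_\beta .
\end{equation}
The operator $D$ is a derivation, and it annihilates entire functions of $\lambda\beta$. For a smooth function $W$ of $\beta\in\rd$ set
\[
W_j=\sum_{|\alpha|=j}\frac{j!}{\alpha!}\beta^\alpha\partial^\alpha W,\qquad W^{[N]}=\sum_{j=0}^N\frac{(i\theta)^j}{j!}W_j .
\]
If $W$ is a polynomial of degree $\le N$, then $W^{[N]}=W(\lambda\beta)$. In general, the identity $\beta\cdot\nabla W_j=jW_j+W_{j+1}$ gives
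\begin{equation}\label{dbar}
DW^{[N]}=-\frac i\lambda\,\frac{(i\theta)^N}{N!}\,W_{N+1}.
\end{equation}

\subsection{Polynomial potentials on the line}\label{sec ode}
Let $V$ be a real polynomial of degree $m\ge3$ on $\R$. We recall some classical facts; see \cite[Ch.\ 6]{olver} and \cite[Appendix to X.1]{RS}.

Call an end $\pm\infty$ \emph{open} if $V\to-\infty$ there. Near an open end put $\varkappa=\sqrt{-2V}\asymp|x|^{m/2}$ and choose $\Theta$ with $\Theta'=\pm\varkappa$. The equation $-\psi''/2+V\psi=0$ has solutions $\psi_\out$ and $\psi_\inn=\overline{\psi_\out}$ with
\[
\psi_\out=\varkappa^{-1/2}e^{i\Theta}(1+o(1)),\qquad \psi_\out'=\pm i\varkappa^{1/2}e^{i\Theta}(1+o(1)).
\]
Both are square integrable near the end. By variation of constants, each $u\in D(H^*)$ satisfies there
\begin{equation}\label{wkb}
u=(c_\out(u)+o(1))\psi_\out+(c_\inn(u)+o(1))\psi_\inn .
\end{equation}
The functionals $c_\out,c_\inn$ of the open ends are linearly independent and continuous in the graph norm. The other ends are in the limit point case, and near them $|V|^{1/2}u\in L^2$. The dimension of $\ker(H^*-i)$ is the number of open ends, and Green's formula reads
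\begin{equation}\label{green}
2\Im\la H^*u,u\ra=\sum_{\text{open ends}}\big(|c_\inn(u)|^2-|c_\out(u)|^2\big).
\end{equation}
We define $H_\out$ as the restriction of $H^*$ to the functions with $c_\inn=0$ at every open end.

If no end is open, $\overline H$ has discrete spectrum $\cE_0<\cE_1<\cdots$. The eigenvalues have a complete asymptotic expansion in powers of the index \cite{HR}. We need only the following consequence: there is a finite real linear combination $\Lambda(r)$ of powers of $r$, with leading term $b_0r^{2m/(m+2)}$ and $b_0>0$, such that
\begin{equation}\label{eigen}
\cE_k=\Lambda(k)+o(1),\qquad k\to\infty .
\end{equation}

\section{Technical lemmas}

In this section $\omega\ge0$ and a compact interval $I\subset(0,\pi/\omega)$ are fixed. All estimates are uniform in $t\in I$. The point of the first lemma is that its bound does not depend on $n$.

\begin{lemma}\label{lem gauss}
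There is $n_0$ such that the following holds for $n\ge n_0$ and $0<\theta\le1/2$. Let $M\ge2$, and let $q_1,\dots,q_{n-1}$ be measurable functions on $\rd$ with
\[
\Im q_k(\beta)\le C_0+\theta\omega^2|\beta|^2,\qquad |q_k(\beta)|\le C_0\la\beta\ra^M .
\]
Let $k_1,\dots,k_J\in\{1,\dots,n-1\}$, not necessarily distinct, and let $|G_l(\beta)|\le e^{|\beta|/\rho(s_{k_l})}$ for $l=1,\dots,J$. Then
\[
\Big|\,\cI_\theta\Big[\prod_{l=1}^JG_l(\beta_{k_l})\prod_{k=1}^{n-1}e^{-i\tau q_k(\beta_k)}\Big]\Big|\le C\theta^{-K}.
\]
Here $K$ depends only on $d,M,J$, and $C$ only on these and $C_0,\omega,I$.
\end{lemma}

\begin{proof}
\emph{Step 1: removal of $\omega$.} Fix $\omega'$ with $\omega<\omega'<\pi/\max I$, and let $\varphi_k=\cos(\omega'(s_k-t/2))$. Then $c\le\varphi_k\le1$ and
\[
\varphi_{k+1}-2\varphi_k+\varphi_{k-1}=-\tau^2\omega_n^2\varphi_k,\qquad\omega_n=2\tau^{-1}\sin(\omega'\tau/2).
\]
Choose $n_0\ge4$ so that $\omega_n\ge\omega$ for $n\ge n_0$. With $\beta_k=\varphi_kb_k$ and $\tau_k=\tau/(\varphi_k\varphi_{k-1})\asymp\tau$, summation by parts gives
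\[
S(\beta)=\sum_{k=1}^n\frac{|b_k-b_{k-1}|^2}{2\tau_k}+\frac{\omega_n^2\tau}2\sum_{k=1}^{n-1}|\beta_k|^2 .
\]
Put $\zeta=i/\lambda^2$, so that $|\zeta|\asymp1$ and $\Re\zeta\asymp\theta$, and let
\[
g_r(b)=(2\pi\zeta r)^{-d/2}e^{-|b|^2/(2\zeta r)},\qquad \widehat{g_r}(\xi)=e^{-r\zeta\xi^2/2}.
\]
Up to the bounded factor $\lambda^{-d}(\varphi_0\varphi_n)^{-d/2}$, the quantity to be estimated is
\begin{equation}\label{chain}
\int\prod_{k=1}^ng_{\tau_k}(b_k-b_{k-1})\prod_{l=1}^JG_l(\beta_{k_l})\prod_{k=1}^{n-1}m_k(b_k)\,db,\qquad b_0=b_n=0,
\end{equation}
where $m_k=\exp(-i\tau q_k+i\tau\lambda^2\omega_n^2|\beta_k|^2/2)$. Since $\Im\lambda^2=2\theta$ and $1\le\rho\le C\theta^{-1/2}$,
\begin{equation}\label{mk}
|m_k|\le e^{C_0\tau},\qquad|m_k(b)-1|\le C\tau\la b\ra^M\le C\tau\theta^{-M/2}e^{|b|/\rho(s_k)} .
\end{equation}
In particular, \eqref{chain} converges absolutely.

\emph{Step 2: expansion near the endpoints.} Fix an integer $L\ge1+d/4$ and let $h=\lfloor n/2\rfloor$. For $k=1,2,\dots,h$ in turn write $m_k=1+(m_k-1)$, and stop expanding a term as soon as it contains $L$ factors $m_k-1$:
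\begin{multline*}
\prod_{k\le h}m_k=\sum_{p<L}\ \sum_{i_1<\dots<i_p\le h}\ \prod_{r=1}^p(m_{i_r}-1)\\
+\sum_{i_1<\dots<i_L\le h}\ \prod_{r=1}^L(m_{i_r}-1)\prod_{i_L<k\le h}m_k .
\end{multline*}
Put $k_-=h$ for the terms of the first sum, and $k_-=i_L$ for those of the second. Expand in the same way for $k=n-1,n-2,\dots,h+1$, and define $k_+\ge h+1$ accordingly.

Call \emph{special} the factors $G_l$ and $m_k-1$. Each term has at most $J+2L$ of them, and all its remaining factors $m_k$ have $k_-<k<k_+$. After extracting $C\tau\theta^{-M/2}$ from each $m_k-1$, a special factor with index $k$ is bounded by $e^{|b_k|/\rho(s_k)}$.

\emph{Step 3: exponential weights.} Such a factor is a sum of $2d$ terms $\widetilde G(b_k)e^{v\cdot b_k}$, where $|\widetilde G|\le1$ and $v$ is $\pm\sqrt d/\rho(s_k)$ times a coordinate vector. We have
\[
b_k=\sum_{j\le k}(b_j-b_{j-1})=-\sum_{j>k}(b_j-b_{j-1}).
\]
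Using the shorter of the two sums, we distribute $e^{v\cdot b_k}$ among the Gaussians. When this has been done for all special factors, these are bounded by $1$, and $g_{\tau_j}(b)$ is replaced by $g_{\tau_j}(b)e^{v_j\cdot b}$. Because $\sigma(s)/\rho(s)^2\le\theta$,
\begin{equation}\label{vj}
\sum_j\tau_j|v_j|^2\le C\theta .
\end{equation}
The Fourier transform of the new kernel satisfies
\[
\big|e^{-\tau_j\zeta(\xi+iv_j)^2/2}\big|\le\exp\big(-c\theta\tau_j|\xi|^2+C\tau_j|v_j|^2/\theta\big).
\]
By \eqref{vj}, any product of the $L^2$ norms of these convolution operators, over distinct steps, is bounded.

Let $\Gamma$ be the convolution of consecutive kernels, of total duration $r=\sum\tau_j$. It is a bounded multiple of $g_r(b)e^{\bar v\cdot b}$, where $\bar v=r^{-1}\sum\tau_jv_j$ and $r|\bar v|^2\le C\theta$. Since $|g_r(b)|\le Cr^{-d/2}e^{-\theta|b|^2/r}$, we get
\begin{equation}\label{stretch}
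\|\Gamma\|_{L^1}\le C\theta^{-d/2},\qquad\|\Gamma\|_{L^2}\le C(\theta r)^{-d/4}.
\end{equation}

\emph{Step 4: conclusion.} The special indices divide the steps from $0$ to $k_-$ into at most $J+L+1$ stretches with no multiplication inside. The longest has duration at least $cs_{k_-}$. Use the $L^1$ bound in \eqref{stretch} before this stretch, the $L^2$ bound on it, and $L^2$ boundedness after it. It follows that integration in the $b_k$ with $k<k_-$ produces a function of $b_{k_-}$ whose $L^2$ norm is at most $C\theta^{-K}s_{k_-}^{-d/4}$.

Likewise, integration in the $b_k$ with $k>k_+$ produces a function of $b_{k_+}$ whose $L^2$ norm is at most $C\theta^{-K}(t-s_{k_+})^{-d/4}$. The two functions are paired through an operator which is bounded on $L^2$, by Step 3 and \eqref{mk}. It remains to sum over the terms, restoring the extracted powers of $\tau$. For the left half we obtain at most
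\[
\sum_{p<L}(h\tau)^ps_h^{-d/4}+\sum_{k\le h}\tau s_k^{L-1-d/4}\le C,
\]
and the right half is the same.
\end{proof}

We now let a parameter $z$ vary in a closed Euclidean ball $\mathcal B$. Call a continuous complex function $W(t,s,\beta,z)$ \emph{tempered of order $M$} if it is smooth in $(\beta,z)$ and all the seminorms
\[
|W|_p=\max_{|\alpha|\le p}\sup\,\la\beta\ra^{-M}|\partial_{\beta,z}^\alpha W|
\]
are finite. Let $W$ and $G$ be tempered of order $M\ge2$, and let $c(t,s,z)\in\C^d$ be bounded together with its $z$-derivatives. Omitting $t$ and $z$ on the right, we set
\[
Z_n^\eps(t,z)=\cI_0\Big[G(s_j,\beta_j)\prod_{k=1}^{n-1}e^{-i\tau W(s_k,\beta_k)-\eps\tau(c(s_k)+\beta_k)^2}\Big].
\]

\begin{proposition}\label{prop}
Suppose there is $\delta\in(0,1/12]$ such that, for every large $N$ and $0<\theta\le\theta_N$,
\begin{equation}\label{sign}
\Im W^{[N]}\le C_N+\theta\omega^2|\beta|^2\qquad\text{whenever }|\beta|\le2\theta^{-\delta}\rho(s).
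\end{equation}
Then, for $n\ge n_0$, the limit $Z_n=\lim_{\eps\to0}Z_n^\eps$ exists in $C^\infty(\mathcal B)$. For every $\alpha$ there are $p$ and $C$, independent of $n,j,t,G$, with
\begin{equation}\label{Zbound}
|\partial_z^\alpha Z_n|\le C|G|_p .
\end{equation}
If $G=1$, then $Z_n$ converges in $C^\infty(\mathcal B)$ as $n\to\infty$, uniformly in $t\in I$.
\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty(\rd)$ with $0\le\chi\le1$, supported in $|\beta|\le2$ and equal to $1$ for $|\beta|\le1$. Put $\chi_\theta=\chi(\theta^\delta\beta/\rho(s))$ and
\[
W_\theta=\chi_\theta W^{[N]}-i\eps(c+\lambda\beta)^2,\qquad G_\theta=\chi_\theta G^{[N]},
\]
\[
Z_n^\eps(\theta)=\cI_\theta\Big[G_\theta(s_j,\beta_j)\prod_{k=1}^{n-1}e^{-i\tau W_\theta(s_k,\beta_k)}\Big].
\]
When $G=1$ we omit the factor $G_\theta$. On the support of $\chi_\theta$ we have $|\beta|\le C\theta^{-7/12}$, so $\theta|\beta|$ is bounded. Together with \eqref{sign}, this gives
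\begin{equation}\label{Wtheta}
\Im W_\theta\le C+\big(\theta\omega^2-\tfrac\eps2\big)|\beta|^2,\qquad|\partial_z^\alpha W_\theta|\le C\la\beta\ra^M,
\end{equation}
uniformly in $0\le\eps\le1$. For fixed $n$ and $\eps>0$, dominated convergence shows that $Z_n^\eps(\theta)\to Z_n^\eps$ as $\theta\to0$.

The term containing $\eps$ is annihilated by $D$, so
\[
DW_\theta=\chi_\theta DW^{[N]}+(D\chi_\theta)W^{[N]}.
\]
By \eqref{dbar}, the first summand and its $z$-derivatives are $O(\theta^{N/3-M-1})$. The second is supported in $|\beta|\ge\theta^{-\delta}\rho(s)$, and it is $O(\theta^{-1}\la\beta\ra^M)$ together with its $z$-derivatives. On that set $1\le e^{-\theta^{-\delta}/2}e^{|\beta|/(2\rho(s))}$. Consequently
\begin{equation}\label{insertions}
\begin{split}
|\partial_z^\alpha DW_\theta|&\le C\theta^{N/3-M-1}e^{|\beta|/\rho(s)},\\
|\partial_z^\alpha W_\theta|&\le C\theta^{-M/2}e^{|\beta|/\rho(s)} .
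\end{split}
\end{equation}
The same bounds hold for $G_\theta$, with a factor $|G|_p$ for a suitable $p$.

Now compute $\partial_z^\alpha\partial_\theta Z_n^\eps(\theta)$ by \eqref{homotopy} and Leibniz' rule. We obtain a bounded number of sums over at most $|\alpha|+1$ time indices, each index carrying a factor $\tau$. Each summand has the form considered in Lemma \ref{lem gauss}, with $q_k=W_\theta(s_k,\cdot)$ and $J\le|\alpha|+2$. The inserted factors obey \eqref{insertions}, and one of them contains $D$. Hence
\[
|\partial_z^\alpha\partial_\theta Z_n^\eps(\theta)|\le C|G|_p\,\theta^{N/3-K'},
\]
where $K'$ depends only on $d,M,|\alpha|$, and not on $N$. Given $r$, we can therefore choose $N$ so that the exponent is non-negative for $|\alpha|\le r$. Integrating in $\theta$,
\begin{equation}\label{lip}
\|Z_n^\eps-Z_n^\eps(\theta)\|_{C^r(\mathcal B)}\le C|G|_p\,\theta,
\end{equation}
uniformly in $n\ge n_0$ and $0<\eps\le1$.

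For fixed $n$ and $\theta>0$, $Z_n^\eps(\theta)\to Z_n^0(\theta)$ in $C^r(\mathcal B)$ as $\eps\to0$, by dominated convergence. By \eqref{lip} the limit $Z_n$ exists, and \eqref{lip} remains true for $\eps=0$. Applying Lemma \ref{lem gauss} to $\partial_z^\alpha Z_n^0(\theta)$, for one fixed $\theta$, we get \eqref{Zbound}.

Finally, let $G=1$ and $\eps=0$, and fix $\theta>0$. Now $W_\theta$ is bounded and continuous. Expand every factor of $Z_n^0(\theta)$ as $1+(e^{-i\tau W_\theta}-1)$. The part of order $l$ is
\[
\lambda^{-d}\sum_{k_1<\dots<k_l}\int\prod_{r=1}^{l+1}g_{s_{k_r}-s_{k_{r-1}}}(b_r-b_{r-1})\prod_{r=1}^l\big(e^{-i\tau W_\theta(s_{k_r},b_r)}-1\big)\,db,
\]
with $k_0=0$, $k_{l+1}=n$ and $b_0=b_{l+1}=0$. The functions $|g_r|$ are a fixed multiple of a Gaussian convolution semigroup, so this part is at most $C_\theta^{\,l+1}/l!$. Up to an error $O(\tau)$, it is a Riemann sum for a bounded function which is continuous in the open simplex of times, jointly with $(t,z)$. Hence $Z_n^0(\theta)$ converges as $n\to\infty$, uniformly in $(t,z)$. By \eqref{lip}, $Z_n$ is uniformly Cauchy. Interpolation with \eqref{Zbound} gives the convergence of all derivatives.
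\end{proof}

\section{Proof of Theorem \ref{thm main} and Corollary \ref{cor}}

Fix a compact interval $I\subset(0,T)$, and let $(x,y)$ vary in a ball. We first bring \eqref{pinned} into the form required by Proposition \ref{prop}.

\subsection{Potentials of class (V)}
Take $z=(x,y)$, $c=\ell$, $\delta=1/12$ and $W=V(\ell(s)+\beta)$. This function is tempered. Choose $\omega_1>\omega$ with $I\subset(0,\pi/\omega_1)$, and write $X=\ell(s)+\beta$.

In the region considered in \eqref{sign} we have $(\theta|\beta|)^3\le C\theta^{5/4}$. Only the odd terms of $W^{[N]}$ contribute to its imaginary part, so
\begin{align*}
\Im W^{[N]}&\le\theta\,\beta\cdot\nabla V(X)+C_N\theta^{5/4}w(X)\\
&\le\theta\big(X\cdot\nabla V(X)+C|\nabla V(X)|+C_N\theta^{1/4}w(X)\big).
\end{align*}
Let $0<\eta<1$. Since $|\nabla V|=o(w)$, for small $\theta$ the last bracket is at most
\[
X\cdot\nabla V+\eta w+C_\eta\le(1+\eta)(X\cdot\nabla V)_++\eta\la X\ra^2+C_\eta .
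\]
By \eqref{virial} this is at most $\omega_1^2|\beta|^2+C$, if $\eta$ is small enough. Thus \eqref{sign} holds with $\omega_1$ in place of $\omega$.

\subsection{Potentials of class (P)}
Here the rotation has the wrong sign in some directions, and we precede it by a translation. By (P) there is $c_1>0$ such that, for real $X,\eta$ and $0\le a\le1$,
\begin{equation}\label{odd}
\Im V(X+i\eta)\le a(C-c|X|^{m-1})\qquad\text{if }|\eta+ae|\le c_1a .
\end{equation}
Indeed, the left-hand side equals $\eta\cdot\nabla V_m(X)+O(a\la X\ra^{m-2})$.

Let $a(s)=\sin(\pi s/t)$, and assume that $G$ is entire and bounded on every tube $|\Im x|\le r$. In \eqref{pinned} we replace $\beta_k$ by $\beta_k-ia(s_k)e$. Cauchy's theorem applies, because $e^{-i\tau V}$ is bounded on the intermediate contours by \eqref{odd}, and the factors containing $\eps$ have Gaussian decay. With $\mu_n=4\tau^{-2}\sin^2(\pi/(2n))$, summation by parts gives
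\[
S(\beta-iae)=S(\beta)-\frac{\mu_nt}4-i\mu_n\tau\sum_ka(s_k)\,e\cdot\beta_k .
\]
Hence the integral in \eqref{pinned} is $e^{-i\mu_nt/4}Z_n^\eps$, where $z=(x,y,\mu)$ is evaluated at $\mu=\mu_n$, the inserted function is $G(c+\beta)$, and
\[
c=\ell-iae,\qquad W=V(c+\beta)+i\mu a\,e\cdot\beta .
\]
Note that $\mu_n\to\pi^2/t^2$, uniformly on $I$.

We check \eqref{sign} with $\omega=0$ and $\delta=1/(4m)$. For $N\ge m$,
\[
\Im W^{[N]}=\Im V(X+i\eta)+\mu a\,e\cdot\beta,\qquad X=\ell+\beta,\quad\eta=\theta\beta-ae .
\]
Let $|\beta|\le2\theta^{-\delta}\rho(s)$, and observe that $a\asymp\sigma$.

If $\sigma\ge\theta^{1-3\delta}$, then $\theta|\beta|\le4\theta^{\delta/2}\sigma\le c_1a$ for small $\theta$. By \eqref{odd},
\[
\Im W^{[N]}\le a\big(C-c|X|^{m-1}+C|\beta|\big)\le C .
\]
If $\sigma<\theta^{1-3\delta}$, then $|\beta|\le4\theta^{-5\delta/2}$ and $a+|\eta|\le C\theta^{1-3\delta}$. In this case
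\[
|\Im W^{[N]}|\le C\theta^{1-3\delta-5(m-1)\delta/2}\le C .
\]
This proves \eqref{sign}.

\subsection{End of the proof of Theorem \ref{thm main}}
Take $G=1$. The first claim follows from Proposition \ref{prop}, formula \eqref{pinned} and the distributional limit in Section \ref{sec reg}.

Since the $E_n(t)$ are unitary, they converge weakly to a contraction $U(t)$ with kernel $u_t$. The convergence is locally uniform in $t$, so $U(t)$ is weakly continuous on $(0,T)$. Moreover, if $\tau\to0$ and $k\tau\to s\in(0,T)$, then $F^k\to U(s)$ weakly, and $F^kf\to U(s)f$ locally uniformly for $f\in C_c^\infty$. The function $e_{n,t}(x,y)e^{i\tau V(y)}$ is symmetric in $x$ and $y$. Hence $u_t$ is symmetric, that is,
\begin{equation}\label{symm}
\int(U(t)f)\,g\,dx=\int f\,(U(t)g)\,dx,\qquad f,g\in L^2 .
\end{equation}

Now let $G$ be entire, bounded on every tube, and vanishing to order $\nu$ at the origin. Put $G_R(x)=G(x/R)$ for $R\ge1$. Then $|G_R(x)|\le CR^{-\nu}\la x\ra^\nu$ for $|\Im x|\le2$. By Cauchy's estimates, the same bound holds for each derivative when $|\Im x|\le1$. We may assume $M\ge\nu$, and \eqref{Zbound} yields
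\begin{equation}\label{noreturn}
|\la F^{n-j}G_RF^jf,g\ra|\le CR^{-\nu},\qquad f,g\in C_c^\infty,
\end{equation}
uniformly for $n\ge n_0$, $n\tau\in I$ and $0<j<n$.

Apply this with $G=1-e^{-x^2}$, and let $\tau\to0$, $j\tau\to s$ and $(n-j)\tau\to t$. The functions $e^{-x^2/R^2}F^jf$ converge in $L^2$, so
\[
\la U(t+s)f,g\ra-\la U(t)e^{-x^2/R^2}U(s)f,g\ra=O(R^{-2}).
\]
Letting $R\to\infty$ gives the semigroup law. If instead $G$ tends to zero at infinity on $\rd$, the same passage to the limit and \eqref{symm} give
\begin{equation}\label{bilinear}
\Big|\int G_R\,(U(s)f)\,(U(t)g)\,dx\Big|\le CR^{-\nu},
\end{equation}
locally uniformly in $s,t>0$ with $s+t<T$. We shall use this in Section 6.

For $f\in C_c^\infty$ we have $\tau^{-1}(F-1)f\to-iHf$ in $L^2$. Passing to the weak limit in $F^nf-f=\sum_{k<n}F^k(F-1)f$, we obtain \eqref{generator}. If $T=\infty$, it follows that $U$ is a strongly continuous semigroup whose generator $-i\widehat H$ extends $-iH$. Differentiating \eqref{symm} at $t=0$, with $f\in D(\widehat H)$ and $g\in C_c^\infty$, shows that $\widehat H\subset H^*$. \qed

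\subsection{Proof of Corollary \ref{cor}}
We verify (V). In case (1) we have $w\asymp\la x\ra^m$ and $x\cdot\nabla V<0$ at infinity. In case (3) we have $|\nabla V|\le C\la x\ra$, and integrating the Hessian along rays gives $x\cdot\nabla V\le\omega^2|x|^2+C|x|$. The last inequality also holds in case (2).

It remains to bound the derivatives in case (2). The polynomial
\[
Q=\omega^2|x|^2/2-V+V(0)+x\cdot\nabla V(0)
\]
is convex and vanishes to second order at $0$. Thus $0\le Q\le x\cdot\nabla Q\le Cw$. Norms on polynomials of bounded degree in one variable are equivalent, so $Q(2x)\le C\max_{0\le r\le1}Q(rx)=CQ(x)$. By convexity, $Q(x+y)\le CQ(x)+C_R$ for $|y|\le R$. Equivalence of norms on a ball now gives
\[
|\partial^\alpha Q(x)|\le CR^{-|\alpha|}(Q(x)+C_R),
\]
with $C$ independent of $R$. Hence $\partial^\alpha Q=o(w)$ for $|\alpha|\ge1$, and (V) follows. \qed

\section{Proof of Theorem \ref{thm loss}}

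Here $\omega=0$. Let $B=C_0-x\cdot\nabla V$, with $C_0$ so large that $B\ge c\la x\ra^m$ and $w\le CB$. Then $|x\cdot\nabla B|\le CB$. Let $A=-i(x\cdot\nabla+d/2)$, and write $\|f\|_A=\|f\|+\|Af\|$. For $0\le\theta\le1$ consider the contractions
\[
T_1=e^{-\tau(i+2\theta)H_0},\qquad T_2=e^{-\tau(iV+\theta B)},\qquad F^{(\theta)}=T_1T_2 .
\]
They preserve the Schwartz class $\mathcal S$, and $F^{(0)}=F$. A direct computation gives
\begin{align*}
\partial_\theta T_1&=-[A,T_1]-4i\theta\tau H_0T_1,\\
\partial_\theta T_2&=-[A,T_2]+i\theta\tau(x\cdot\nabla B)T_2-C_0\tau T_2 .
\end{align*}
Let $R_j$ be the second term on the right in the formula for $\partial_\theta T_j$. Since $2ye^{-y}\le1-e^{-2y}$ for $y\geq0$, the symbol of $R_j$ is bounded in modulus by that of $C(1-T_j^*T_j)$. Therefore
\[
|\la R_ju,v\ra|\le C\big(\|u\|^2-\|T_ju\|^2\big)^{1/2}\big(\|v\|^2-\|T_j^*v\|^2\big)^{1/2}.
\]
Differentiate $\la(F^{(\theta)})^kf,g\ra$ with respect to $\theta$. The commutators add up to $-[A,(F^{(\theta)})^k]$. The terms containing $R_j$ add up to at most $C\|f\|\|g\|$, by the Cauchy-Schwarz inequality and telescoping. Hence, for $k\tau\le1$ and $f,g\in\mathcal S$,
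\begin{equation}\label{mourre}
|\la(F^{(\theta)})^kf-F^kf,g\ra|\le C\theta\big(\|f\|_A\|g\|+\|f\|\|Ag\|\big).
\end{equation}

Fix $f\in\mathcal S$ and $\theta>0$, and put $f_k=(F^{(\theta)})^kf$. Along a sequence $\tau\to0$, the step functions $s\mapsto f_{\lfloor s/\tau\rfloor}$ converge weakly in $L^2((0,1)\times\rd)$ to some $v_\theta$. The functions $T_2f_{\lfloor s/\tau\rfloor}$ have the same weak limit, because $T_2^*\to1$ strongly. By telescoping,
\[
\sum_k\la(1-e^{-2\theta\tau B})f_k,f_k\ra+\sum_k\la(1-e^{-4\theta\tau H_0})T_2f_k,T_2f_k\ra\le\|f\|^2 .
\]
Let $\mathcal L=H_0+\la x\ra^m$. Truncating $B$ and $H_0$ and using weak lower semicontinuity, we get
\begin{equation}\label{dissip}
\theta\int_0^1\|\mathcal L^{1/2}v_\theta(s)\|^2\,ds\le C\|f\|^2 .
\end{equation}
Also, \eqref{mourre} holds for almost every $s$ with $v_\theta(s)-U(s)f$ in place of $(F^{(\theta)})^kf-F^kf$.

The operator $\mathcal L\ge1$ has discrete spectrum and eigenfunctions in $\mathcal S$. Let $\Pi_\mu$ be its spectral projection on $[\mu,2\mu)$, for $\mu=1,2,4,\dots$. If $g=\Pi_\mu g$, integration by parts in $\|\mathcal Lg\|^2$ gives $\|\Delta g\|+\|\la x\ra^mg\|\le C\mu\|g\|$. By H\"older's inequality, $\||x|^2g\|\le C\mu^{2/m}\|g\|$. The identity
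\[
\||x|\nabla g\|^2=\Re\la-\Delta g,|x|^2g\ra+d\|g\|^2
\]
then shows that $\|Ag\|\le C\mu^{1/2+1/m}\|g\|$. From \eqref{mourre} and \eqref{dissip} we obtain
\[
\int_0^1\|\Pi_\mu U(s)f\|^2\,ds\le C\Big(\theta^2\mu^{1+2/m}+\frac1{\theta\mu}\Big)\|f\|_A^2 .
\]
Since $m>2$, we can take $\theta=\mu^{-\kappa}$ with $1/2+1/m<\kappa<1$. The right-hand side becomes at most $C\mu^{-\kappa'}\|f\|_A^2$, for some $\kappa'>0$.

Apply this to the dilates $f^{(j)}(x)=j^{d/2}f(jx)$ of a unit vector $f\in\mathcal S$. They tend weakly to zero, and $\|f^{(j)}\|_A=\|f\|_A$. Each $\Pi_\mu$ has finite rank, so $\int_0^1\|\Pi_\mu U(s)f^{(j)}\|^2ds\to0$. Summing over $\mu$, by dominated convergence,
\[
\int_0^1\|U(s)f^{(j)}\|^2\,ds\to0 .
\]
As $\|U(s)f^{(j)}\|$ is non-increasing in $s$, we conclude that $\|U(t)f^{(j)}\|\to0$ for every $t>0$. \qed

\section{Proof of Theorem \ref{thm line}}

\subsection{The case of an open end}
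If $H$ is not essentially self-adjoint, either $m$ is odd or the leading coefficient of $V$ is negative. Then (P), or (V) with $\omega=0$, holds, and Theorem \ref{thm main} applies with $T=\infty$. We must prove that $\widehat H=H_\out$.

Let $\mathcal D$ be the span of the vectors $\int\phi(s)U(s)f\,ds$, with $\phi\in C_c^\infty(0,\infty)$ and $f\in C_c^\infty(\R)$. This space is dense, invariant under $U$ and contained in $D(\widehat H)$. It is therefore a core for $\widehat H$ \cite[Prop.\ II.1.7]{EN}.

Let $u\in\mathcal D$, and let $G$ be one of the two functions $x^{2m}e^{-(x\mp1)^2}$. By \eqref{bilinear},
\begin{equation}\label{small}
\int G(x/R)\,u(x)^2\,dx=O(R^{-2m}).
\end{equation}
Note that the integrand contains $u^2$, not $|u|^2$.

We compute the same integral from \eqref{wkb}. Since $G(x/R)\le CR^{-m}|x|^m$, bounded intervals and an end which is not open contribute $O(R^{-m})$. Near an open end,
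\[
u^2=\varkappa^{-1}\big(2c_\out c_\inn+c_\out^2e^{2i\Theta}+c_\inn^2e^{-2i\Theta}+o(1)\big).
\]
After the substitution $x\mapsto Rx$, an integration by parts shows that the oscillating terms contribute $o(R^{1-m/2})$. Thus, with a constant $c>0$,
\[
\lim_{R\to\infty}R^{m/2-1}\int G(x/R)u^2\,dx=c\sum_{\text{open ends }\pm\infty}c_\out c_\inn\int_0^\infty G(\pm x)\,x^{-m/2}\,dx .
\]
By \eqref{small} the limit is zero. If there is one open end, this means that $c_\out(u)c_\inn(u)=0$ there. If there are two, the two choices of $G$ give a linear system whose matrix has rows $(p,q)$ and $(q,p)$ with $p>q>0$. The product then vanishes at both ends.

A vector space is not the union of two proper subspaces. Hence, at each open end, one of the functionals $c_\out,c_\inn$ vanishes on all of $\mathcal D$, and therefore on $D(\widehat H)$. On the other hand, $\widehat H-i$ is bijective and $\widehat H\subset H^*$, so
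\[
D(H^*)=D(\widehat H)\oplus\ker(H^*-i).
\]
The codimension of $D(\widehat H)$ is thus the number of open ends. It follows that $D(\widehat H)$ is exactly the common kernel of the functionals just selected.

Suppose that the selected functional at some end were $c_\out$. A smooth function equal to $\psi_\inn$ near that end and to zero near the other would then belong to $D(\widehat H)$. By \eqref{green} it would satisfy $\Im\la\widehat Hu,u\ra>0$, which is impossible for a contraction semigroup. Hence $\widehat H=H_\out$.

The same construction with $\psi_\out$ gives $u\in D(\widehat H)$ for which the derivative of $\|U(t)u\|^2$ at $t=0$ is $-1$. Therefore $\|U(t)u\|<\|u\|$ for all $t>0$.

\subsection{The confining case}
Now $m\ge4$ is even and the leading coefficient of $V$ is positive.

We first show that $e_{n,t}$ is continuous. In the regularized integral \eqref{kernel}, replace $\gamma_k$ by $e^{-i\phi}\gamma_k$ for $0<k<n$, where $0\le\phi\le\pi/(4m)$. For fixed $n$ and bounded $x,y$, the modulus of the integrand is at most
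\[
\exp\big(\phi(C\la\gamma\ra^{m-1}-c|\gamma|^m)-c\eps|\gamma|^2\big),\qquad\gamma=(\gamma_1,\dots,\gamma_{n-1}).
\]
By Cauchy's theorem we may take $\phi=\pi/(4m)$. The limit $\eps\to0$ is then locally uniform in $(x,y)$, which proves the claim.

Next we study $e^{-it\overline H}$ at high momentum. The function $\Lambda$ in \eqref{eigen} satisfies $\Lambda'(r)\to\infty$ and
\[
\frac{2\Lambda(r)\Lambda''(r)}{\Lambda'(r)^2}\to1-\frac2m\qquad(r\to\infty).
\]
For each large integer $K$ choose $r_K$, tending to infinity with $K$, such that $t\Lambda'(r_K)=2\pi K$. Put $p=p_K=\sqrt{2\Lambda(r_K)}$.

Fix $R$, and consider the eigenvalues $\cE_k=p^2/2+p\xi$ with $|\xi|\le R$. For these, uniformly as $K\to\infty$, we have $k/r_K\to1$ and $k-r_K=p\,(\xi+o(1))/\Lambda'(r_K)$. Taylor's formula gives
\[
t\cE_k=t\Lambda(r_K)+2\pi K(k-r_K)+t'\xi^2/2+o(1),\qquad t'=(1-2/m)\,t .
\]
Since $Kk$ is an integer,
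\begin{equation}\label{phase}
e^{-it\cE_k}=c_K\,e^{-it'\xi^2/2}+o(1),
\end{equation}
where $|c_K|=1$ and $c_K$ does not depend on $k$.

Let $M_p$ denote multiplication by $e^{ipx}$, and put $D_p=p^{-1}M_{-p}(\overline H-p^2/2)M_p$. On $C_c^\infty$ we have $D_p=-i\partial_x+H/p$. Hence $D_p\to-i\partial_x$ in the strong resolvent sense, and
\[
e^{-it'D_p^2/2}\to e^{-it'H_0}\qquad\text{strongly}
\]
by \cite[Thms.\ VIII.20 and VIII.25]{RS}. For $f\in C_c^\infty$ we also have $\|1_{\{|D_p|>R\}}f\|\le C/R$, uniformly in $p\geq1$. With \eqref{phase} this proves that
\begin{equation}\label{revival}
\overline{c_K}\,M_{-p_K}e^{-it\overline H}M_{p_K}\to e^{-it'H_0}\qquad\text{strongly}.
\end{equation}

Suppose that the kernel of $e^{-it\overline H}$ were integrable on an open rectangle $J\times J'$. By the Riemann-Lebesgue lemma, the matrix elements of the left-hand side of \eqref{revival} between $f\in C_c^\infty(J')$ and $g\in C_c^\infty(J)$ would tend to zero. This is impossible, because $t'\ne0$ and the kernel of $e^{-it'H_0}$ vanishes nowhere.

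By Trotter's theorem, $e_{n,t}$ converges to the kernel of $e^{-it\overline H}$ in the sense of distributions. Hence the sequence $e_{n,t}$ is not uniformly bounded on any non-empty open set. The closed sets $\{\sup_n|e_{n,t}|\le N\}$, $N=1,2,\dots$, therefore have empty interior, and Baire's theorem completes the proof. \qed

\end{document}
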